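\documentclass[a4paper,11pt]{article}
\usepackage{mathtools,amsthm,amssymb,enumitem,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\car}{\mathrm{Car}}
\newcommand{\step}{\par\medskip\noindent$\blacktriangleright$\enspace}

\title{\textbf{The Separated Bump Theorem beyond Orlicz Spaces,\\ off the Diagonal and without Doubling}}
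\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Zhou's separated Orlicz bump theorem in three directions. First, the bumps may be any rearrangement invariant norms whose associate maximal operators are bounded. Already in $L^2$, this class contains norms that control no admissible Orlicz norm. Second, the operator may act from $L^p(u)$ to $L^q(v)$ for any $1<q\le p<\infty$. The supremum in each bump condition then becomes an $L^r$ norm, with $1/r=1/q-1/p$. Third, besides Carleson operators on a general filtration, we treat Calder\'on--Zygmund operators for upper doubling measures on arbitrary separable metric spaces. There the averages may be normalized by a Poisson-type majorant of the measure of a ball, and this is permitted exactly when the tail of the majorant satisfies the Dini condition. In all cases a single bump condition gives the weak type estimate. The proof rests on an entropy estimate for the conditional distributions of a weight.
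\end{abstract}

\section{Introduction}

Let $T$ be a singular integral operator. We look for conditions on two weights under which
\begin{equation}\label{eq:goal}
 \nm{T(fu)}_{L^q(v)}\lesssim\nm{f}_{L^p(u)}.
\end{equation}
For $p=q$, the condition $\sup_Q\av u_Q^{1/p'}\av v_Q^{1/p}<\infty$ is too weak, and a bump condition replaces its two factors by larger local norms. P\'erez \cite{P94,P95} allowed the norms of Banach function spaces $Y_1$, $Y_2$ such that the maximal operators of the associate spaces are bounded on $L^p$ and $L^{p'}$. For Orlicz spaces this is his $B_p$ condition. Lerner \cite{L13} proved that the Orlicz condition
\[
 \sup_Q\nm{u^{1/p'}}_{Y_1,Q}\nm{v^{1/p}}_{Y_2,Q}<\infty
\]
implies \eqref{eq:goal}, as did Nazarov, Reznikov, Treil and Volberg \cite{NRTV} for $p=2$. Of the spaces $Y_i$, Lerner's argument uses only H\"older's inequality and the two maximal bounds.

Cruz-Uribe, Reznikov and Volberg \cite{CRV} conjectured that the two Orlicz norms can be placed in different suprema:
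\[
 \sup_Q\nm{u^{1/p'}}_{Y_1,Q}\av v_Q^{1/p}<\infty,\qquad
 \sup_Q\av u_Q^{1/p'}\nm{v^{1/p}}_{Y_2,Q}<\infty.
\]
They settled the logarithmic case, and further cases were found in \cite{La16,TV,L20}. Zhou \cite{Z} recently proved the conjecture for $p=2$ and regular Young functions, by way of a theorem on entropy bumps. His result concerns the operators
\[
 T_af=\sum_n a_n\EE_n f
\]
given by a Carleson sequence on a general filtration. In \cite[Section~8]{Z} he outlines how to remove the regularity assumptions and how to treat $p=q\neq2$. Some natural strengthenings are false. Two-weight bounds for sparse square functions in both directions do not control the Hilbert transform \cite{K}, and Li's variant of the conjecture with quotients of norms has been disproved \cite{Q}.

Three restrictions remain in the separated Orlicz bump theorem. The norms are Orlicz norms, the two exponents are equal, and the application to singular integrals is for Lebesgue measure. For doubling measures, separated logarithmic bumps were treated in \cite{ACM}. For non-doubling measures, the domination theorems of Conde-Alonso and Parcet \cite{CP} and of Volberg and Zorin-Kranich \cite{VZ} do not lead to operators of the form $T_a$.

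This paper removes the three restrictions together. Theorem~\ref{thm:A} proves \eqref{eq:goal} for $T_a$, for all $1<q\le p<\infty$ and all rearrangement invariant spaces in P\'erez's class. The opposite range $p<q$ is degenerate on nonatomic filtrations \cite{GL}. Theorem~\ref{thm:B} proves the same for non-homogeneous Calder\'on--Zygmund operators, where neither the measure nor the metric is assumed to be doubling. If $\mu(B(x,t))\le t^n$, for example, the averages in its hypothesis may be normalized by
\[
 m(B(x,t))=\sup_{R\ge t}\,(t/R)^{n+\varepsilon}\mu(B(x,R)),\qquad 0<\varepsilon\le1,
\]
which can be much larger than $\mu(B(x,t))$. Theorem~\ref{thm:C} shows that the class of bumps is strictly larger than the Orlicz class even for $p=q=2$, and that our condition on the normalization is necessary. We do not generalize Zhou's entropy theorem, whose hypothesis is not a function of the local distributions of the weights.

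We follow Zhou in reducing the problem to testing, in using geometric decay at a fixed level of the average, and in paying for jumps with a telescoping convexity defect. His defect comes from a scalar supermartingale built from the bump, and a general norm provides no such supermartingale. We use the distribution of $\lfloor\log_2u\rfloor$ under the measure $u\,d\mu$, which is a martingale. While this distribution changes little, the bump is controlled by the associate maximal operator. When it changes substantially, an entropy increases, and this can happen only logarithmically often in the size of the bump. For singular integrals we run a stopping argument in the style of Lacey \cite{La17} and Lerner \cite{L16}, with the size of a ball measured by $m$.

The definitions and results are in Section~\ref{sec:prelim}. Sections~\ref{sec:tools} and~\ref{sec:emb} collect the auxiliary lemmas and an embedding theorem. Section~\ref{sec:sawyer} reduces the problem to a testing estimate, and Section~\ref{sec:principal} contains the two stopping constructions. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:C} in Section~\ref{sec:further}.

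\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

Throughout,
\[
 1<q\le p<\infty,\qquad \frac1r=\frac1q-\frac1p,
\]
so that $r=\infty$ if $p=q$. A weight is a nonnegative integrable function; on a metric space it need only be integrable on balls. We write $u(E)=\int_Eu\,d\mu$ and put $0\cdot\infty=0$.

Let $Y$ be a rearrangement invariant Banach function space on $(0,1)$, with associate space $Y'$; see \cite{BS}. We use the standard facts $Y''=Y$,
\[
 \int_0^1|gh|\le\nm g_Y\nm h_{Y'},\qquad \nm{g(\cdot/c)}_Y\le c\nm g_Y\quad(c\ge1).
\]
Suppose that a measurable set $E$ is given together with a positive number $m(E)\ge\mu(E)$. With $h^*$ the decreasing rearrangement, put
\begin{equation}\label{eq:local}
 \av h_E=\frac1{m(E)}\int_Eh\,d\mu,\qquad
 h_E^*(t)=(h\chi_E)^*(m(E)t),\qquad
 \nm h_{Y,E}=\nm{h_E^*}_Y.
\end{equation}
For an interval $I\subset\RR$ we take Lebesgue measure and $m(I)=|I|$.

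\begin{definition}
The space $Y$ is \emph{$p$-admissible} if $M_{Y'}h(x)=\sup_{I\ni x}\nm h_{Y',I}$ is bounded on $L^p(\RR)$.
\end{definition}

By P\'erez's theorem \cite{P95}, an Orlicz space $L^\Psi$ is $p$-admissible if
\begin{equation}\label{eq:Bp}
 \int^\infty\Big(\frac{t^{p'}}{\Psi(t)}\Big)^{p-1}\frac{dt}t<\infty.
\end{equation}
No doubling assumption is needed; see \cite{LL}, or \cite[Section~8]{Z} for $p=2$. For $\Psi(t)=\Phi(t^{p'})$ we have $\nm{u^{1/p'}}_{L^\Psi}=\nm u_{L^\Phi}^{1/p'}$. If $p=2$, then \eqref{eq:Bp} becomes $\int^\infty dt/\Phi(t)<\infty$.

From now on, $Y_1$ is $p$-admissible and $Y_2$ is $q'$-admissible. The two bump products are
\[
 A_u(E)=\nm{u^{1/p'}}_{Y_1,E}\av v_E^{1/q},\qquad
 A_v(E)=\av u_E^{1/p'}\nm{v^{1/q}}_{Y_2,E}.
\]

\paragraph{Filtrations.}
Let $(\cF_n)_{n\ge0}$ be any filtration of a probability space, with conditional expectations $\EE_n$, and write $u_n=\EE_nu$. A nonnegative adapted sequence $a$ is a Carleson sequence if
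$\nm a_\car=\sup_n\nm{\EE_n\sum_{k\ge n}a_k}_\infty$ is finite. We denote by $\nm h_Y^{\cF_n}$ the $Y$-norm of a function on $(0,1)$ whose distribution is the conditional distribution of $|h|$ given $\cF_n$. For an Orlicz space this is the conditional Luxemburg norm.

\paragraph{Metric spaces.}
Let $(X,d)$ be a separable metric space. A ball $B=B(z_B,R_B)$ is closed and comes with a specified centre and radius. Let $\mu\ne0$ be an \emph{upper doubling} Borel measure. This means that there is a positive function $\lambda(x,t)$, nondecreasing in $t$, with
\[
 \mu(B(x,t))\le\lambda(x,t),\qquad
 \lambda(x,2t)\le C_\lambda\lambda(y,t)\quad\text{if } d(x,y)\le t.
\]
The model case is $\lambda(x,t)=t^n$.

\begin{definition}\label{def:cz}
Let $K$ be a Borel kernel such that, for some $\delta>0$,
\[
 |K(x,y)|\le\frac{C_K}{\lambda(x,d(x,y))},\qquad
 |K(x,y)-K(x',y)|\le\Big(\frac{d(x,x')}{d(x,y)}\Big)^\delta\frac{C_K}{\lambda(x,d(x,y))},
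\]
the latter for $d(x,x')\le d(x,y)/2$. Put
\[
 T_{s,t}f(x)=\int_{s<d(x,y)\le t}K(x,y)f(y)\,d\mu(y),\qquad
 T_\natural f=\sup_{0<s<t<\infty}|T_{s,t}f|.
\]
We call $T_\natural$ a \emph{maximal Calder\'on--Zygmund operator} if $\nm{T_\natural f}_{L^{1,\infty}(\mu)}\le C_T\nm f_{L^1(\mu)}$.
\end{definition}

Suppose that $K$ is H\"older continuous in both variables in this sense and is the kernel of an $L^2(\mu)$-bounded operator. Then the weak type bound holds automatically when $\lambda(x,t)=t^n$ \cite{NTV}, and also when $X$ is geometrically doubling and $\mu$ has no atoms \cite{HLYY}.

\begin{definition}
A \emph{tail function} is a continuous nondecreasing function $\omega\colon(0,1]\to(0,1]$ with $\omega(1)=1$ and $\omega(2t)\le2\omega(t)$ for $t\le\frac12$. It defines the normalization
\begin{equation}\label{eq:m}
 m(B(x,t))=m(x,t)=\lambda(x,t)\sup_{R\ge t}\omega\Big(\frac tR\Big)\frac{\mu(B(x,R))}{\lambda(x,R)}.
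\end{equation}
\end{definition}

On balls, \eqref{eq:local} always refers to this $m$. Let $A\ge0$ be a function of balls. Denote by $D_A(y)$ the supremum of $\sum m(B)$ over finite families of disjoint balls with $A(B)>y$, and put
\[
 \nm A_{\infty,m}=\sup_BA(B),\qquad
 \nm A_{r,m}=\Big(\int_0^\infty ry^{r-1}D_A(y)\,dy\Big)^{1/r}\quad(r<\infty).
\]
For Lebesgue measure and $\lambda(x,t)=|B(x,t)|$ we have $m(B)=|B|$, and $\nm A_{r,m}$ is at most the $L^r$ norm of $x\mapsto\sup_{B\ni x}A(B)$.

\subsection{Main results}

\begin{theorem}\label{thm:A}
Let $1<q\le p<\infty$, let $Y_1$ be $p$-admissible, and let $Y_2$ be $q'$-admissible. For weights $u$, $v$ on a filtered probability space, put
\[
 \mathbf A_u=\Big\|\sup_n\nm{u^{1/p'}}_{Y_1}^{\cF_n}\,v_n^{1/q}\Big\|_{L^r},\qquad
 \mathbf A_v=\Big\|\sup_n u_n^{1/p'}\nm{v^{1/q}}_{Y_2}^{\cF_n}\Big\|_{L^r}.
\]
Then, for every Carleson sequence $a$,
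\begin{align*}
 \nm{T_a(fu)}_{L^q(v)}&\le C\nm a_\car(\mathbf A_u+\mathbf A_v)\nm f_{L^p(u)},\\
 \nm{T_a(fu)}_{L^{q,\infty}(v)}&\le C\nm a_\car\,\mathbf A_v\nm f_{L^p(u)},
\end{align*}
where $C$ depends only on $p$, $q$, $Y_1$, $Y_2$.
\end{theorem}

Zhou's separated Orlicz bump theorem is the case in which $p=q=2$ and $Y_i$ is the Orlicz space of $t\mapsto\Phi_i(t^2)$.

\begin{theorem}\label{thm:B}
Let $p$, $q$, $Y_1$, $Y_2$ be as above. Let $T_\natural$ be a maximal Calder\'on--Zygmund operator for an upper doubling measure on a separable metric space. Let $m$ be given by \eqref{eq:m}, where
\begin{equation}\label{eq:dini}
 \int_0^1\omega(t)\frac{dt}t<\infty.
\end{equation}
Then, for all weights $u$, $v$,
\begin{align*}
 \nm{T_\natural(fu)}_{L^q(v)}&\le C\big(\nm{A_u}_{r,m}+\nm{A_v}_{r,m}\big)\nm f_{L^p(u)},\\
 \nm{T_\natural(fu)}_{L^{q,\infty}(v)}&\le C\nm{A_v}_{r,m}\nm f_{L^p(u)},
\end{align*}
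where $C$ depends only on $p$, $q$, $Y_1$, $Y_2$, $\omega$, $\delta$, $C_\lambda$, $C_K$, $C_T$.
\end{theorem}

\begin{theorem}\label{thm:C}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item There is a $2$-admissible space $Y$ whose unit ball is unbounded in every Orlicz space $L^\Psi$ satisfying \eqref{eq:Bp} with $p=2$. The quantity $\nm{g^2}_{L\log L}$ is also unbounded on this unit ball.
\item Let $\omega$ be a tail function for which \eqref{eq:dini} fails. Then, for every $p=q$ and all $Y_1$, $Y_2$, neither estimate of Theorem~\ref{thm:B} holds with a constant depending only on the listed parameters.
\end{enumerate}
\end{theorem}

\section{General Tools}\label{sec:tools}

\subsection{Forests}

Both main theorems will be reduced to the following model.

\begin{definition}
A \emph{forest} is a finite partially ordered family $\cT$ of nonempty measurable sets, in which $Q'\preceq Q$ implies $Q'\subseteq Q$ and incomparable members are disjoint. It comes with numbers $m(Q)>0$ such that, for a constant $\Lambda\ge2$,
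\begin{equation}\label{eq:forest}
 \mu(Q)\le m(Q),\qquad\sum_{Q'\preceq Q}m(Q')\le\Lambda m(Q).
\end{equation}
\end{definition}

Different members may coincide as sets, and $m$ need not be a measure. Every subfamily $\cE\subseteq\cT$ is again a forest. We write
\[
 T_\cE h=\sum_{Q\in\cE}\av h_Q\chi_Q,\qquad
 U_\cE=\bigcup_{Q\in\cE}Q,\qquad
 \nm A_{r,\cE}=\Big(\sum_{Q\in\cE}A(Q)^rm(Q)\Big)^{1/r},
\]
with a maximum if $r=\infty$. Implicit constants may depend on $\Lambda$ and on the parameters listed in the theorems. Let $\cE_j$ consist of the members of $\cE$ with exactly $j-1$ strict ancestors in $\cE$. The members of $\cE_j$ are pairwise disjoint. Put $\theta=1-1/\Lambda$.

\begin{lemma}\label{lem:decay}
For $j\ge1$,
\[
 \sum_{Q\in\cE_j}m(Q)\le\theta^{j-1}\sum_{Q\in\cE}m(Q)\le\Lambda\theta^{j-1}\sum_{Q\in\cE_1}m(Q).
\]
\end{lemma}

\begin{proof}
Let $S_j=\sum_{i\ge j}\sum_{Q\in\cE_i}m(Q)$. By \eqref{eq:forest}, $S_j\le\Lambda(S_j-S_{j+1})$. This gives $S_{j+1}\le\theta S_j$, and for $j=1$ it gives the second inequality.
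\end{proof}

\subsection{The distribution of a weight}

Let $D_i=\{2^i\le u<2^{i+1}\}$ for $i\in\ZZ$. If $0<u(E)<\infty$, then
\[
 \nu_E(i)=\frac{u(E\cap D_i)}{u(E)}
\]
is a probability distribution on $\ZZ$. For a member $Q$ of a forest with $0<\nm{u^{1/p'}}_{Y_1,Q}<\infty$, put
\[
 s_Q=\av u_Q,\qquad
 \rho_Q=\frac{\nm{u^{1/p'}}_{Y_1,Q}^p}{s_Q^{p-1}},\qquad
 \beta_Q=\frac{s_Q}{\rho_Q}.
\]
Thus $\rho_Q$ measures the size of the bump. Note that
\begin{equation}\label{eq:levels}
 \frac{\mu(Q\cap D_i)}{m(Q)}\ge2^{-i-1}s_Q\nu_Q(i).
\end{equation}

\begin{lemma}\label{lem:conc}
We have $\rho_Q\gtrsim1$, and there is a set $\Gamma_Q\subset\ZZ$ with $\#\Gamma_Q\lesssim\rho_Q$ and $\nu_Q(\Gamma_Q)\ge\frac12$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon<1$ and $h(t)=t^{-1/p}\chi_{(\varepsilon^2,1)}(t)$. For $\varepsilon<x<1$, the interval $(0,x]$ shows that
\[
 M_{Y_1'}h(x)\ge x^{-1/p}\nm{t^{-1/p}\chi_{(\varepsilon,1)}}_{Y_1'}.
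\]
Since $\nm h_p^p=2\log(1/\varepsilon)$, admissibility gives $\nm{t^{-1/p}\chi_{(\varepsilon,1)}}_{Y_1'}\lesssim1$ uniformly in $\varepsilon$. Apply H\"older's inequality to $g=(u^{1/p'})_Q^*$ and let $\varepsilon\to0$. We get
\[
 \nm g_{Y_1}\gtrsim\int_0^1g(t)t^{-1/p}\,dt
 =p'\int_0^\infty|\{g>y\}|^{1/p'}\,dy
 \gtrsim\sum_i\big(s_Q\nu_Q(i)\big)^{1/p'},
\]
where we used \eqref{eq:levels} for $2^{(i-1)/p'}\le y<2^{i/p'}$. Hence
\[
 1\le\sum_i\nu_Q(i)^{1/p'}\le C\rho_Q^{1/p}.
\]
Let $\eta=(2C)^{-p}/\rho_Q$ and $\Gamma_Q=\{i:\nu_Q(i)\ge\eta\}$. Then $\#\Gamma_Q\le1/\eta$, and the mass outside $\Gamma_Q$ is at most $\eta^{1/p}\sum_i\nu_Q(i)^{1/p'}\le\frac12$.
\end{proof}

The next lemma compares norms on two different sets. It depends on rearrangement invariance in an essential way.

\begin{lemma}\label{lem:overlap}
If $s_Q\le2s_P$ and $\sum_i\min\{\nu_P(i),\nu_Q(i)\}\ge\frac14$, then $\beta_Q\le16^p\nm{u^{1/p}}_{Y_1',P}^p$.
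\end{lemma}

\begin{proof}
Let
\[
 t_i=\min\Big\{\frac{\mu(P\cap D_i)}{m(P)},\frac{\mu(Q\cap D_i)}{m(Q)}\Big\},
\]
so that $\sum_it_i\le1$. Let $g$ be a function on $(0,1)$ which equals $2^i$ on a set of measure $t_i$ for each $i$, and vanishes elsewhere. Then $g^*\le u_P^*$ and $g^*\le u_Q^*$. By \eqref{eq:levels} and H\"older's inequality,
\[
 \frac{s_Q}{16}\le\frac12\sum_i\min\{s_P\nu_P(i),s_Q\nu_Q(i)\}
 \le\int_0^1g^{1/p}g^{1/p'}
 \le\nm{u^{1/p}}_{Y_1',P}\nm{u^{1/p'}}_{Y_1,Q}.
\]
It remains to note that $\beta_Q^{1/p}=s_Q/\nm{u^{1/p'}}_{Y_1,Q}$.
\end{proof}

\subsection{An entropy functional}

For $n\ge1$ put $\varphi_n(t)=(t+\frac1n)\log(1+nt)$ and
\[
 H_n(E)=u(E)\sum_i\varphi_n(\nu_E(i)),
\]
with $H_n(E)=0$ if $u(E)=0$. Since $0\le\varphi_n(t)\le t(1+\log(1+n))$ on $[0,1]$,
\begin{equation}\label{eq:Hbound}
 0\le H_n(E)\le(1+\log(1+n))\,u(E).
\end{equation}
We call a subset $F\subseteq E$ with $u(F)>0$ an \emph{$n$-jump} of $E$ if there is $\Gamma\subset\ZZ$ with $\#\Gamma\le n$ and $\sum_{i\in\Gamma}|\nu_F(i)-\nu_E(i)|\ge\frac14$. The following is a truncated form of the usual entropy increment inequality.

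\begin{lemma}\label{lem:entropy}
If $E$ is the disjoint union of finitely many measurable sets $E_k$, then
\[
 \sum_kH_n(E_k)-H_n(E)\ge\frac1{96}\sum_{E_k\text{ an $n$-jump of }E}u(E_k)\ge0.
\]
\end{lemma}

\begin{proof}
Discard the sets with $u(E_k)=0$. Since $\varphi_n''(t)=1/(t+\frac1n)$,
\[
 \Delta(x,y):=\varphi_n(x)-\varphi_n(y)-\varphi_n'(y)(x-y)\ge\frac{(x-y)^2}{2(x+y+\frac1n)}.
\]
We have $\sum_ku(E_k)\nu_{E_k}=u(E)\nu_E$, and $\varphi_n'$ is bounded on $[0,1]$. So the left side of the claim equals $\sum_ku(E_k)\sum_i\Delta(\nu_{E_k}(i),\nu_E(i))$. If $E_k$ is an $n$-jump with set $\Gamma$, the Cauchy--Schwarz inequality bounds the inner sum from below by
\[
 \frac{\big(\sum_{i\in\Gamma}|\nu_{E_k}(i)-\nu_E(i)|\big)^2}{2\sum_{i\in\Gamma}\big(\nu_{E_k}(i)+\nu_E(i)+\frac1n\big)}\ge\frac{1/16}{2\cdot3}.\qedhere
\]
\end{proof}

\subsection{The normalization of balls}

Assume \eqref{eq:dini}. Then $C_\omega=\sum_{k\ge0}\omega(2^{-k})$ is finite. Put $C_0=2C_\lambda^2C_\omega$, and call a ball $B$ \emph{full} if $m(B)\le C_0\,\mu(\frac12B)$. Part (ii) below is a version of the familiar principle that a run of non-doubling scales contributes a bounded amount; compare \cite{CP,VZ}.

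\begin{lemma}\label{lem:m}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The function $m(x,t)$ is positive and nondecreasing in $t$, and $\mu(B(x,t))\le m(x,t)\le\lambda(x,t)$. If $c\ge1$ and $d(x,y)\le ct$, then $m(x,ct)\lesssim_cm(y,t)$.
\item If none of the balls $B(x,2^j)$ with $j_1\le j\le j_2$ is full, then
\[
 \sum_{j=j_1}^{j_2}\frac{m(x,2^j)}{\lambda(x,2^j)}\le2(1+C_\omega).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Positivity and the two bounds follow directly from \eqref{eq:m}. Let $t\le t'$. A term of \eqref{eq:m} with $R\ge t'$ does not decrease when $t$ is replaced by $t'$, and a term with $t\le R<t'$ is at most $\mu(B(x,t'))$. This proves monotonicity. Comparing terms with the same $R$ gives $m(x,2t)\le2C_\lambda m(x,t)$. If $d(x,y)\le t\le R$, then $B(x,R)\subseteq B(y,2R)$, so $m(x,t)\le C_\lambda^2m(y,2t)$. These inequalities give the last claim.

(ii) Put $\gamma_j=m(x,2^j)/\lambda(x,2^j)$. If $B(x,2^i)$ is not full and $2^{i-2}\le R\le2^{i-1}$, then
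\[
 \frac{\mu(B(x,R))}{\lambda(x,R)}\le\frac{C_\lambda^2}{C_0}\gamma_i=\frac{\gamma_i}{2C_\omega}.
\]
For $R\ge2^{j_2-1}$ we bound this ratio by $1$. Hence, for $j_1\le j\le j_2$,
\[
 \gamma_j\le\frac1{2C_\omega}\sum_{i=j+2}^{j_2}\omega(2^{j+2-i})\gamma_i+\omega\big(\min\{1,2^{j+1-j_2}\}\big).
\]
Summing over $j$ gives $\sum\gamma_j\le\frac12\sum\gamma_j+1+C_\omega$.
\end{proof}

\section{Carleson Embedding}\label{sec:emb}

Admissibility was defined on the line. It passes to any forest by rearrangement.

\begin{proposition}\label{prop:emb}
If $Y$ is $p$-admissible and $\cT$ is a forest, then
\[
 \sum_{Q\in\cT}\nm h_{Y',Q}^p\,m(Q)\lesssim\int_{U_\cT}|h|^p\,d\mu.
\]
\end{proposition}

\begin{proof}
Place disjoint adjacent intervals $J_Q$ of length $m(Q)$ on the line, in depth-first order. Then $I_Q=\bigcup_{Q'\preceq Q}J_{Q'}$ is an interval, and $m(Q)\le|I_Q|\le\Lambda m(Q)$. The sets $E_Q=Q\setminus\bigcup_{Q'\prec Q}Q'$ are disjoint, and $\mu(E_Q)\le|J_Q|$.

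Define $\tilde h$ on each $J_Q$ as a translate of $(h\chi_{E_Q})^*$, and let $\tilde h=0$ elsewhere. Then $(\tilde h\chi_{I_Q})^*=(h\chi_Q)^*$. The dilation bound gives
\[
 \nm h_{Y',Q}\le\Lambda\nm{\tilde h}_{Y',I_Q}\le\Lambda\inf_{J_Q}M_{Y'}\tilde h.
\]
So the sum is at most $\Lambda^p\nm{M_{Y'}\tilde h}_p^p\lesssim\nm{\tilde h}_p^p=\int_{U_\cT}|h|^p\,d\mu$.
\end{proof}

\section{Sawyer-type Testing Conditions}\label{sec:sawyer}

The next lemma is a variant of the testing theorems of Lacey, Sawyer and Uriarte-Tuero \cite{LSU} and of H\"anninen, Hyt\"onen and Li \cite{HHL}. We include a proof, which uses their level set and parallel stopping arguments.

\begin{lemma}\label{lem:sawyer}
Let $A$, $A^*$ be nonnegative functions on a forest $\cT$. Suppose that, for every $\cE\subseteq\cT$,
\[
 \nm{T_\cE u}_{L^q(v)}\le\nm A_{r,\cE}\,u(U_\cE)^{1/p},\qquad
 \nm{T_\cE v}_{L^{p'}(u)}\le\nm{A^*}_{r,\cE}\,v(U_\cE)^{1/q'}.
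\]
Then $\nm{T_\cT(fu)}_{L^q(v)}\lesssim(\nm A_{r,\cT}+\nm{A^*}_{r,\cT})\nm f_{L^p(u)}$. The second condition alone gives $\nm{T_\cT(fu)}_{L^{q,\infty}(v)}\le2^q\nm{A^*}_{r,\cT}\nm f_{L^p(u)}$.
\end{lemma}

\begin{proof}
We may assume that $u(Q)v(Q)>0$ for all $Q$. Let $f,g\ge0$, and put $f_Q=u(Q)^{-1}\int_Qfu\,d\mu$ and $g_Q=v(Q)^{-1}\int_Qgv\,d\mu$.

\step Let $\cF$ be the smallest family which contains the maximal members of $\cT$ and, with each $F$, the maximal $Q\prec F$ such that $f_Q>2f_F$. These $Q$ cover at most half of the $u$-mass of $F$. Doob's inequality therefore gives $\sum_{F\in\cF}f_F^pu(F)\lesssim\nm f_{L^p(u)}^p$. Define $\cG$ in the same way from $g$ and $v$, so that $\sum_{G\in\cG}g_G^{q'}v(G)\lesssim\nm g_{L^{q'}(v)}^{q'}$.

Let $\pi_\cF Q$ be the smallest $F\in\cF$ with $F\succeq Q$, and define $\pi_\cG Q$ likewise. Put $\cE(F,G)=\{Q:\pi_\cF Q=F,\ \pi_\cG Q=G\}$. Then
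\[
 \int T_\cT(fu)\,gv\,d\mu\le4\sum_{F,G}f_Fg_G\sum_{Q\in\cE(F,G)}\frac{u(Q)v(Q)}{m(Q)}.
\]
If $\cE(F,G)$ is nonempty, then $F$ and $G$ are comparable. Consider such pairs with $G\preceq F$. They satisfy $\pi_\cF G=F$, and the inner sum is at most $\nm{T_{\cE(F,G)}u}_{L^q(v)}v(G)^{1/q'}$. With $\cE(F)=\bigcup_G\cE(F,G)$, positivity gives
\[
 \sum_G\nm{T_{\cE(F,G)}u}_{L^q(v)}^q\le\nm{T_{\cE(F)}u}_{L^q(v)}^q.
\]
So these pairs contribute at most
\[
 4\sum_Ff_Fu(F)^{1/p}\,\nm A_{r,\cE(F)}\Big(\sum_{\pi_\cF G=F}g_G^{q'}v(G)\Big)^{1/q'}
 \lesssim\nm f_{L^p(u)}\nm A_{r,\cT}\nm g_{L^{q'}(v)}.
\]
Here we used $\frac1p+\frac1r+\frac1{q'}=1$ and the disjointness of the families $\cE(F)$. The pairs with $F\prec G$ are treated symmetrically, using the second condition.

\step The set $O_t=\{T_\cT(fu)>t\}$ is the union of the maximal members $Q_i$ with $\sum_{Q\succeq Q_i}\av{fu}_Q>t$. Let $\cE^i=\{Q:Q\preceq Q_i\}$. On $Q_i\cap O_{2t}$ we have $T_{\cE^i}(fu)>t$. Therefore
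\[
 t\,v(O_{2t})\le\sum_i\int_{Q_i}f\,(T_{\cE^i}v)\,u\,d\mu
 \le\nm f_{L^p(u)}\nm{A^*}_{r,\cT}\,v(O_t)^{1/q'}.
\]
The number $W=\sup_tt\,v(O_t)^{1/q}$ is finite because $\cT$ is finite. Multiplying by $t^{q-1}$ and taking the supremum gives $2^{-q}W^q\le\nm f_{L^p(u)}\nm{A^*}_{r,\cT}W^{q-1}$.
\end{proof}

The substitution $(p,q,u,v,Y_1)\mapsto(q',p',v,u,Y_2)$ preserves $r$ and turns $A_u$ into $A_v$. Both hypotheses of Lemma~\ref{lem:sawyer} will therefore follow from one estimate.

\begin{theorem}\label{thm:testing}
For every forest $\cT$,
\[
 \nm{T_\cT u}_{L^q(v)}\lesssim\nm{A_u}_{r,\cT}\,u(U_\cT)^{1/p}.
\]
\end{theorem}

\section{Principal Sets and Principal Balls}\label{sec:principal}

\subsection{A packing estimate}

Let $\cT$ be a forest with $0<\nm{u^{1/p'}}_{Y_1,Q}<\infty$ for all $Q$, and put $k(Q)=\lceil\log_2s_Q\rceil$. Call $P$ \emph{principal} if $k(P)>k(Q)$ for all $Q\succ P$, and let $\cP$ be the family of principal sets. Let $\pi Q$ be the smallest principal $P\succeq Q$. Then $k(Q)\le k(\pi Q)$.

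We attach two nonnegative integers to $Q$. Its \emph{drop} is $k(\pi Q)-k(Q)$. Its \emph{type} is $0$ if
\[
 \sum_i\min\{\nu_{\pi Q}(i),\nu_Q(i)\}\ge\tfrac14.
\]
Otherwise its type is the least integer $l\ge1$ with $\rho_Q\le2^l$, and then $\rho_Q\approx2^l$ by Lemma~\ref{lem:conc}.

Let $\cT(P,e,l)$ consist of the $Q$ with $\pi Q=P$, drop $e$ and type $l$. Split this family into its generations, and put
\[
 \cE(e,l,j)=\bigcup_{P\in\cP}\cT(P,e,l)_j,\qquad e,l\ge0,\ j\ge1.
\]
These families partition $\cT$, and $\cE(0,0,1)=\cP$.

\begin{lemma}\label{lem:packing}
Uniformly in $e$, $l$ and $j$,
\[
 \sum_{Q\in\cE(e,l,j)}\beta_Q\,m(Q)\lesssim(1+l)2^{-l}\theta^j\,u(U_\cT).
\]
\end{lemma}

\begin{proof}
\step Let $l=0$. Lemma~\ref{lem:overlap} applies to $Q$ and $P=\pi Q$. By Lemma~\ref{lem:decay} and \eqref{eq:forest}, the sum of $m(Q)$ over $\cT(P,e,0)_j$ is at most $\Lambda\theta^{j-1}m(P)$. So the left side is at most a constant times
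\[
 \theta^j\sum_{P\in\cP}\nm{u^{1/p}}_{Y_1',P}^p\,m(P)\lesssim\theta^ju(U_\cT),
\]
by Proposition~\ref{prop:emb}.

\step Let $l\ge1$, and write $\cG_P=\cT(P,e,l)_1$. For $Q$ of type $l$ we have $\beta_Qm(Q)=u(Q)/\rho_Q\lesssim2^{-l}u(Q)$. On $\cT(P,e,l)$ the ratio $u(Q)/m(Q)$ is constant up to a factor $2$. Hence Lemma~\ref{lem:decay} gives
\[
 \sum_{Q\in\cT(P,e,l)_j}u(Q)\lesssim\theta^j\sum_{Q\in\cG_P}u(Q).
\]
It remains to prove
\begin{equation}\label{eq:jumps}
 \sum_{P\in\cP}\sum_{Q\in\cG_P}u(Q)\lesssim l\,u(U_\cT).
\end{equation}

Take $n=C2^l$, with $C$ so large that the sets from Lemma~\ref{lem:conc} satisfy $\#\Gamma_Q\le n$ for all $Q$ of type $l$. Each $Q\in\cG_P$ is an $n$-jump of $P$, because
\[
 \sum_{i\in\Gamma_Q}|\nu_Q(i)-\nu_P(i)|\ge\nu_Q(\Gamma_Q)-\sum_i\min\{\nu_P(i),\nu_Q(i)\}\ge\tfrac14.
\]
Partition $P$ into the members of $\cG_P$ and one remaining piece. Let $\mathrm{ch}(P)$ be the family of maximal principal sets $P'\prec P$. No $Q\in\cG_P$ satisfies $Q\preceq P'$, so each $P'\in\mathrm{ch}(P)$ lies in a single piece.

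Now cut each piece into the sets $P'$ that it contains and a remainder. The remainders make up $E(P)=P\setminus\bigcup_{P'\in\mathrm{ch}(P)}P'$. Apply Lemma~\ref{lem:entropy} at both stages, and \eqref{eq:Hbound} to the remainders. This gives
\[
 \frac1{96}\sum_{Q\in\cG_P}u(Q)\le\sum_{P'\in\mathrm{ch}(P)}H_n(P')-H_n(P)+(1+\log(1+n))\,u(E(P)).
\]
When we sum over $P$, the terms with $H_n$ telescope to a nonpositive number. The sets $E(P)$ are disjoint, so \eqref{eq:jumps} follows.
\end{proof}

\subsection{Domination by principal balls}

In the rest of this section we work under the assumptions of Theorem~\ref{thm:B}.

\begin{proposition}\label{prop:dom}
Let $f$ be integrable on balls and let $B_0=B(z_0,2^{j_0})$. There is a countable family $\cS$ of balls such that
\begin{equation}\label{eq:dom}
 \sup_{0<s<t\le2^{j_0}}|T_{s,t}f(x)|\lesssim\sum_{B\in\cS}\alpha(B)\chi_B(x)\quad(x\in B_0),
 \qquad\alpha(B)=\frac1{m(B)}\int_{8B}|f|\,d\mu,
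\end{equation}
and, for every ball $U$,
\begin{equation}\label{eq:pack}
 \sum_{B\in\cS,\ z_B\in U,\ R_B\le R_U}m(B)\lesssim m(U).
\end{equation}
\end{proposition}

\begin{proof}
\step \emph{Construction.} Put $C_1=2(1+C_0C_T)$. We proceed in stages $j=j_0,j_0-1,\dots$. At all times, each point of $B_0$ has an \emph{owner}, which is a selected ball containing it. At stage $j_0$ we select $B_0$, and it owns all its points.

At stage $j<j_0$, a point $x$ with owner $B$ is \emph{active} if at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\int_{B(x,2^{j-1})}|f|\,d\mu>C_1\alpha(B)\,m(x,2^j)$;
\item $B(x,2^j)$ is full, and $T_\natural(f\chi_{8B})>C_1\alpha(B)$ at every point of $B(x,2^{j-1})$.
\end{enumerate}
Take a maximal set of active points with mutual distances greater than $2^j$. For each of its points $z$, select $B(z,2^j)$, and call the present owner of $z$ its \emph{parent}. Then assign every point of $B_0$ lying in one of the new balls to a new ball that contains it. In particular, all active points change owner. Let $\cS$ be the family of all selected balls.

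We record two consequences. Suppose that $x$ is owned after stage $j$ by a ball $B$ of radius $2^i$. Then $x$ was not active at any stage $k$ with $j\le k<i$. Hence
\begin{equation}\label{eq:star}
 \int_{B(x,t)}|f|\,d\mu\lesssim\alpha(B)\,m(x,t),\qquad2^{j-1}\le t\le7\cdot2^i.
\end{equation}
For $t\le2^{i-2}$ this follows from the failure of (a), and for larger $t$ from $B(x,t)\subseteq8B$. In both cases we use Lemma~\ref{lem:m}(i).

Next, let $B'\ne B''$ be selected balls, both of smaller radius than both of their parents. Then
\begin{equation}\label{eq:sep}
 \tfrac12B'\cap\tfrac12B''=\varnothing.
\end{equation}
This is clear for equal radii. If $R_{B'}>R_{B''}$, then $z_{B''}\notin B'$. Otherwise this point would have changed owner when $B'$ was selected, and the parent of $B''$ would have radius at most $R_{B'}$.

\step \emph{Proof of \eqref{eq:dom}.} Let $x$, $B$, $i$, $j$ be as in \eqref{eq:star}. We claim that
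\begin{equation}\label{eq:block}
 |T_{s,2^i}f(x)|\lesssim\alpha(B),\qquad2^{j-1}\le s\le2^i.
\end{equation}
Choose $k_0\in[j,i]$ with $2^{k_0-1}\le s\le2^{k_0}$. Let $k_1$ be the least $k\in[k_0,i)$ for which $B(x,2^k)$ is full, and let $k_1=i$ if there is none. The size bound, \eqref{eq:star} and Lemma~\ref{lem:m} give
\[
 |T_{s,2^{k_1}}f(x)|\lesssim\alpha(B)\sum_{k=k_0}^{k_1}\frac{m(x,2^k)}{\lambda(x,2^k)}\lesssim\alpha(B).
\]
Suppose that $k_1<i$. Since (b) failed at stage $k_1$, some $x'\in B(x,2^{k_1-1})$ satisfies $|T_{2^{k_1},2^i}f(x')|\le C_1\alpha(B)$. If $y$ lies in exactly one of the two annuli of integration around $x$ and $x'$, then $d(x',y)\ge2^{k-1}$ and $d(x,y)\le2^{k+1}$ for $k=k_1$ or $k=i$. The kernel bounds therefore give
\[
 |T_{2^{k_1},2^i}f(x)-T_{2^{k_1},2^i}f(x')|
 \lesssim\Big(1+\sum_{k\ge0}2^{-k\delta}\Big)\sup_{2^{k_1}\le t\le2^{i+1}}\frac1{\lambda(x,t)}\int_{B(x,t)}|f|\,d\mu.
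\]
By \eqref{eq:star}, this is $\lesssim\alpha(B)$, and \eqref{eq:block} follows.

Let the successive owners of $x$ have radii $2^{i_0}>2^{i_1}>\cdots$. For the $k$-th owner, \eqref{eq:block} covers $2^{i_{k+1}}\le s\le2^{i_k}$. If this owner is the last one, it covers all $0<s\le2^{i_k}$. Adding these bounds and writing $T_{s,t}=T_{s,2^{j_0}}-T_{t,2^{j_0}}$ proves \eqref{eq:dom}.

\step \emph{Proof of \eqref{eq:pack}.} Let $B'$ run over the children of $B$; there are none if $\alpha(B)=0$. By \eqref{eq:sep}, the balls $\frac12B'\subseteq8B$ are disjoint. The children selected through (a) satisfy $\sum m(B')\le m(B)/C_1$. The others satisfy
\[
 \sum m(B')\le C_0\,\mu\{T_\natural(f\chi_{8B})>C_1\alpha(B)\}\le C_0C_T\,m(B)/C_1.
\]
The total is at most $\frac12m(B)$. So the sum of $m$ over $B$ and all its descendants is at most $2m(B)$. In particular, $\cS$ is countable.

For each ball in \eqref{eq:pack}, take its largest ancestor of radius at most $R_U$, which may be the ball itself. Let $\cR$ be the family of these ancestors. It suffices to show that $\sum_{B'\in\cR}m(B')\lesssim m(U)$. The centre of a child lies in its parent, and the radii at least double at each step. Hence $z_{B'}\in3U$ and $\frac12B'\subseteq4U$ for $B'\in\cR$.

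If $B_0\in\cR$, then $\cR=\{B_0\}$ and Lemma~\ref{lem:m}(i) applies. Otherwise the parents of the members of $\cR$ have radius greater than $R_U$, so the balls $\frac12B'$ are disjoint by \eqref{eq:sep}. The balls selected through (b) are full, and they contribute at most $C_0\mu(4U)\lesssim m(U)$.

Let $B'\in\cR$ be selected through (a), with parent $B$. Apply \eqref{eq:star} to $z_{B'}$ just before this selection, with $t=7R_U$. We get $\int_{4U}|f|\,d\mu\lesssim\alpha(B)m(U)$. Together with (a), this yields
\[
 m(B')\lesssim m(U)\,\frac{\int_{\frac12B'}|f|\,d\mu}{\int_{4U}|f|\,d\mu}.
\]
Summing over these $B'$ completes the proof.
\end{proof}

\subsection{From balls to forests}

The space $X$ need not be geometrically doubling. However, \eqref{eq:pack} bounds the number of neighbours of each selected ball. This lets us use the standard device of absorbing small balls into larger ones, as in constructions of dyadic cubes \cite{C}.

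\begin{lemma}\label{lem:nest}
A finite family of balls satisfying \eqref{eq:pack} splits into a bounded number of classes with the following property. In each class there are Borel sets $8B\subseteq Q_B\subseteq16B$ which form a forest with $m(Q_B)=m(16B)$ and $\Lambda\lesssim1$.
\end{lemma}

\begin{proof}
Say that two different balls with $R_{B'}\le R_B$ \emph{conflict} if $R_{B'}>R_B/4$ and $d(z_B,z_{B'})\le24R_B$. All balls that conflict with a given $B$ occur in \eqref{eq:pack} for $U=96B$, and each of them has $m\gtrsim m(U)$. So their number is bounded. Greedy colouring gives boundedly many classes without conflicts.

List one class in order of nondecreasing radius. Define $Q_B$ inductively as the union of $8B$ and all earlier sets $Q_{B'}$ that meet $8B$. For such $B'$, the inductive inclusion $Q_{B'}\subseteq16B'$ gives $d(z_B,z_{B'})\le24R_B$. Hence $R_{B'}\le R_B/4$, so $Q_{B'}$ has diameter at most $8R_B$. It follows that $Q_B\subseteq16B$.

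We also claim that an earlier set $Q_{B''}$ which meets $Q_B$ is contained in it. This is clear if $Q_{B''}$ meets $8B$. If not, it meets an absorbed set $Q_{B'}$, and by induction one of these two sets contains the other. Since only $Q_{B'}$ meets $8B$, we have $Q_{B''}\subseteq Q_{B'}\subseteq Q_B$.

Declare $Q_{B'}\prec Q_B$ if $B'$ is earlier than $B$ and the two sets meet. In that case $z_{B'}\in16B$ and $R_{B'}\le R_B$. So \eqref{eq:forest} follows from \eqref{eq:pack} and Lemma~\ref{lem:m}(i).
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:testing}]
Discard the members with $u(Q)v(Q)=0$. We may assume that $W=\nm{A_u}_{r,\cT}\,u(U_\cT)^{1/p}$ is finite, so Lemma~\ref{lem:packing} applies.

Fix $\cE=\cE(e,l,j)$. If two different members $Q$, $Q'$ of $\cE$ intersect, then $\pi Q$ and $\pi Q'$ are different and comparable. Hence $k(\pi Q)\ne k(\pi Q')$, and so $k(Q)\ne k(Q')$. Summing a geometric series gives $T_\cE u\le4\max_{Q\in\cE}s_Q\chi_Q$. Therefore
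\[
 \nm{T_\cE u}_{L^q(v)}\le4V(e,l,j),\qquad V(e,l,j)=\Big(\sum_{Q\in\cE}s_Q^q\,v(Q)\Big)^{1/q}.
\]
By the definitions, $s_Q^qv(Q)=A_u(Q)^q\beta_Q^{q/p}m(Q)$. Since $\frac qr+\frac qp=1$, H\"older's inequality and Lemma~\ref{lem:packing} give
\[
 V(e,l,j)\le\nm{A_u}_{r,\cT}\Big(\sum_{Q\in\cE}\beta_Qm(Q)\Big)^{1/p}\lesssim\big((1+l)2^{-l}\theta^j\big)^{1/p}W.
\]
We also need decay in $e$. The members $Q\in\cE$ with $\pi Q=P$ are disjoint subsets of $P$, and they satisfy $s_Q\le2^{1-e}s_P$. Thus
\[
 V(e,l,j)\le2^{1-e}V(0,0,1)\lesssim2^{-e}W.
\]
Taking the geometric mean of the two bounds, we obtain
\[
 \nm{T_\cT u}_{L^q(v)}\lesssim W\sum_{e,l,j}2^{-e/2}\big((1+l)2^{-l}\theta^j\big)^{1/(2p)}\lesssim W.\qedhere
\]
\end{proof}

Theorem~\ref{thm:testing}, its dual form and Lemma~\ref{lem:sawyer} show that every forest satisfies
\begin{equation}\label{eq:forestthm}
\begin{aligned}
 \nm{T_\cT(fu)}_{L^q(v)}&\lesssim\big(\nm{A_u}_{r,\cT}+\nm{A_v}_{r,\cT}\big)\nm f_{L^p(u)},\\
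 \nm{T_\cT(fu)}_{L^{q,\infty}(v)}&\lesssim\nm{A_v}_{r,\cT}\nm f_{L^p(u)}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The weights $2^{\lfloor\log_2u\rfloor}\chi_{\{1/N\le u\le N\}}$ increase to a function between $u/2$ and $u$, and the bump constants are monotone in the weights. By monotone convergence, we may therefore assume that $u$ and $v$ take finitely many values and that $f\ge0$ is bounded.

We use the following fact from \cite[Section~7]{Z}. For integrable $h\ge0$ there is an adapted $\{0,1\}$-valued sequence $b$ with $\nm b_\car\le2$ and $T_ah\le16\nm a_\car T_bh$. It marks the stopping times given by $\tau_0=0$ and
\[
 \tau_{j+1}=\inf\Big\{k>\tau_j:h_k>4h_{\tau_j}\ \text{or}\ \sum_{i=\tau_j}^ka_i>4\nm a_\car\Big\}.
\]
We apply it to $h=fu$.

For each $k$, consider the finitely many functions $Z$ of the form $\EE_kh$, $\EE_k\chi_{\{u=c\}}$ or $\EE_k\chi_{\{v=c\}}$. Let $\Pi_n\subset\cF_n$ be the countable partition generated by $b_k$ and by the variables $\lceil\log_2Z\rceil\in\ZZ\cup\{-\infty\}$, for $k\le n$. Take the pairs $(n,Q)$ with $Q\in\Pi_n$, $\PP(Q)>0$ and $b_n=1$ on $Q$. Declare $(n',Q')\preceq(n,Q)$ if $n'\ge n$ and $Q'\subseteq Q$. Any finite set $\cT$ of these pairs is a forest with $m=\PP$ and $\Lambda=2$.

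Almost everywhere on such a set $Q$ we have $\EE_nh\le2\av h_Q$. So $T_bh$ is at most twice an increasing limit of functions $T_\cT h$. On $Q$ we also have $\PP(u=c\mid Q)\le2\EE_n\chi_{\{u=c\}}$ for every $c$. Hence $\av u_Q\le2u_n$ and, by the dilation bound, $\nm{u^{1/p'}}_{Y_1,Q}\le2\nm{u^{1/p'}}_{Y_1}^{\cF_n}$. The same holds for $v$.

Thus $A_u(Q)\le4F$ almost everywhere on $Q$, where $F=\sup_n\nm{u^{1/p'}}_{Y_1}^{\cF_n}v_n^{1/q}$. Applying \eqref{eq:forest} to the maximal $Q$ with $A_u(Q)>y$ gives
\[
 \sum_{Q\in\cT,\ A_u(Q)>y}\PP(Q)\le2\,\PP(4F>y).
\]
Therefore $\nm{A_u}_{r,\cT}\le8\mathbf A_u$, and likewise $\nm{A_v}_{r,\cT}\le8\mathbf A_v$. The theorem follows from \eqref{eq:forestthm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Proposition~\ref{prop:dom} to $fu$. With $z_0$ fixed and $j_0\to\infty$, the left side of \eqref{eq:dom}, restricted to $B_0$, increases to $T_\natural(fu)$. So it suffices to bound the right side uniformly over finite subfamilies of $\cS$.

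By Lemma~\ref{lem:nest}, such a finite sum is at most a constant times a sum of boundedly many functions $T_\cT(|f|u)$. Here $Q_B\subseteq16B$ and $m(Q_B)=m(16B)$, so $A_u(Q_B)\le A_u(16B)$. In particular, $\nm{A_u}_{\infty,\cT}\le\nm{A_u}_{\infty,m}$.

For $r<\infty$, fix $y>0$ and consider the balls $16B$ with $A_u(16B)>y$. Choose from them, in order of decreasing radius, disjoint balls $U_i$ such that each of the others meets some $U_i$ of at least its own radius. Applying \eqref{eq:pack} to the balls $2U_i$ gives
\[
 \sum_{Q\in\cT,\ A_u(Q)>y}m(Q)\lesssim\sum_im(U_i)\le D_{A_u}(y).
\]
Hence $\nm{A_u}_{r,\cT}\lesssim\nm{A_u}_{r,m}$. The same holds for $A_v$, and \eqref{eq:forestthm} completes the proof.
\end{proof}

\section{Further Remarks}\label{sec:further}

We prove Theorem~\ref{thm:C} and then give two short examples.

\begin{proof}[Proof of Theorem~\ref{thm:C}(a)]
\step Fix an integer $L\ge2$, and put $n=2L^9$ and $N=Ln(n+1)/2$. Cut $\{1,\dots,N\}$ into consecutive blocks of lengths $L,2L,\dots,nL$. Split the block of length $tL$ into $t$ arithmetic progressions of step $t$. This gives $N/L$ disjoint sets $\Gamma$, each with $L$ elements.

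A given nonzero integer is a difference of two elements of the same $\Gamma$ in at most $L^2n\le NL^{-8}$ ways. Indeed, it can occur in fewer than $L$ blocks, and at most $Ln$ times in each. Put
\[
 g_\Gamma=N^{-1/2}\sum_{i\in\Gamma}2^{i/2}\chi_{(0,2^{-i})},\qquad
 \nm h_{(L)}=\max_\Gamma\int_0^1h^*g_\Gamma.
\]
We claim that the maximal operator of the norm $\nm\cdot_{(L)}$ is bounded on $L^2(\RR)$, uniformly in $L$.

\step For an interval $I$, let $c_i(I)=2^{-i/2}h_I^*(2^{-i})$. Then
\[
 \int_0^1h_I^*g_\Gamma\le N^{-1/2}\sum_{e\ge1}2^{-e/2}\sum_{i\in\Gamma+e}c_i(I).
\]
Fix $e$. Let $M_1(x)$ and $M_2(x)$ be the suprema, over $I\ni x$ and over $\Gamma$, of the largest and of the second largest term of the inner sum. For $x\in I$ this sum is at most $M_1(x)+LM_2(x)$. So it suffices to prove
\begin{equation}\label{eq:M12}
 \nm{M_1}_2^2\lesssim N\nm h_2^2,\qquad\nm{M_2}_2^2\lesssim NL^{-2}\nm h_2^2.
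\end{equation}
We use the covering lemma on the line in the following form. If $G_1,G_2\ge0$ and $\int_IG_1\le\int_IG_2$ for all intervals of a family with union $O$, then $\int_OG_1\le2\int_OG_2$.

Let $F_\ell=2^\ell\chi_{\{|h|^2>2^\ell\}}$, so that $\sum_\ell\nm{F_\ell}_1\le2\nm h_2^2$. If $c_i(I)^2>2^k$, then $\av{F_{k+i}}_I>2^k$. Hence
\[
 2^k|\{M_1^2>2^k\}|\le2\sum_{e<i\le e+N}\nm{F_{k+i}}_1,
\]
and summing over $k\in\ZZ$ gives the first bound in \eqref{eq:M12}.

For the second bound, let $k$ run over a group of $N$ consecutive integers. Let $G$ be the sum of the functions $F_\ell$ whose index has the form $\ell=k+i$, with $k$ in this group and $e<i\le e+N$. The set $\{M_2^2>2^k\}$ is covered by intervals $I$ on which both $F_{k+i}$ and $F_{k+i'}$ have average greater than $2^k$, for some $i\ne i'$ in one set $\Gamma+e$.

Those intervals with $\av G_I>L^22^k$ cover a set of measure at most $2L^{-2}2^{-k}\nm G_1$. Let $O_k$ be the union of the remaining ones. They satisfy $\av G_I>2^k$, so $2^k|O_k|\le2\int_{O_k}G$.

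For each index $\ell$ occurring in $G$, let $V_\ell$ be the union of all intervals with $\int_IF_\ell>L^{-2}\int_IG$. Put $\kappa=\sum_\ell\chi_{V_\ell}$. The covering lemma gives $\int\kappa G\le2L^2\nm G_1$. Each point of $O_k$ lies in $V_{k+i}\cap V_{k+i'}$ for some $i$, $i'$ as above, and the pair $(k+i,k+i')$ determines $k$ up to $NL^{-8}$ choices. Therefore
\[
 \sum_k\chi_{O_k}\le\min\{N,NL^{-8}\kappa^2\}\le NL^{-4}\kappa.
\]
Combining these bounds gives $\sum_k2^k|\{M_2^2>2^k\}|\le6NL^{-2}\nm G_1$. Now partition $\ZZ$ into such groups. Each $F_\ell$ occurs in $G$ for at most two of them, so \eqref{eq:M12} follows.

\step Define a rearrangement invariant function norm by
\[
 \nm h_Z=\nm h_1+\sup_{j\ge1}2^{-j}\nm h_{(8^j)},
\]
and let $Y=Z'$. By the claim, $Y$ is $2$-admissible. Its unit ball contains $2^{-j}g_\Gamma$ for every $\Gamma$ constructed with $L=8^j$.

Suppose that all these functions have $L^\Psi$ norm at most $C$, where $\int^\infty t\,dt/\Psi(t)<\infty$. Put $\tau=2^{-j}N^{-1/2}/C$ and $t_i=\tau2^{i/2}$. Integration over the intervals $(2^{-i-1},2^{-i})$ gives $\sum_{i\in\Gamma}\Psi(t_i)/t_i^2\le2\tau^{-2}$ for every $\Gamma$. By the Cauchy--Schwarz inequality,
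\[
 \frac{N^2}4\le\Big(\sum_{i\le N}\frac{\Psi(t_i)}{t_i^2}\Big)\sum_{N/2<i\le N}\frac{t_i^2}{\Psi(t_i)}
 \le2C^22^{-j}N^2\sum_{N/2<i\le N}\frac{t_i^2}{\Psi(t_i)}.
\]
As $j\to\infty$, the numbers $t_i$ with $i>N/2$ tend to infinity, and the last sum stays bounded by the integral condition. This is a contradiction.

Finally, if $\Gamma$ lies in the last block, all its elements exceed $N/2$. Hence
\[
 \nm{(2^{-j}g_\Gamma)^2}_{L\log L}\approx4^{-j}\int_0^1g_\Gamma(t)^2\log\frac et\,dt\gtrsim4^{-j}L=2^j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(b)]
For $0<\eta<1$ let $h(t)=t\,\omega(t)\min\{1,t/\eta\}$ and $h(0)=0$. This is an increasing bijection of $[0,1]$. Let $g=h^{-1}$. Since $g(s)/s$ is nonincreasing, $g(|x-y|)$ is a metric on $X_1=[0,1]$. The number
\[
 J=\int_0^1\frac{ds}{g(s)}=1+\int_0^1\frac{h(t)}{t^2}\,dt
\]
is finite. It tends to infinity as $\eta\to0$, because \eqref{eq:dini} fails.

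Let $X_2$ be a second copy of $[0,1]$, with the metric $|x-y|^{1/2}$. Let $X=X_1\sqcup X_2$, with distance $1$ between points of different copies. Put $d\mu=dx/(4J)$ on $X_1$ and $d\mu=dx/4$ on $X_2$. Then $\mu(B(x,t))\le t$, and we take $\lambda(x,t)=t$.

The kernel $K=1/d$ is symmetric and satisfies $\int K(x,y)\,d\mu(y)\le2$ for all $x$. So Definition~\ref{def:cz} holds with $\delta=1$ and absolute constants. Let $u=v=\chi_{X_1}$. Then $T_\natural u\ge\frac14$ on $X_1$, so
\[
 \nm{T_\natural u}_{L^{p,\infty}(v)}\ge\tfrac14\nm1_{L^p(u)}.
\]
For $t<1$, the term $R=1$ in \eqref{eq:m} gives $m(x,t)\ge t\omega(t)/4$, while $\mu(B(x,t)\cap X_1)\le t\omega(t)/(2J)$. For $t\ge1$ we have $m(x,t)\ge\frac14$. Thus $\av u_B=\av v_B\le2/J$ for every ball, and
\[
 A_u(B)\le\nm1_{Y_1}(2/J)^{1/p},\qquad A_v(B)\le\nm1_{Y_2}(2/J)^{1/p'}.
\]
Both bounds tend to $0$ as $\eta\to0$.
\end{proof}

\begin{remark}
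The normalization \eqref{eq:m} admits weights that ordinary averages exclude. Let $\mu$ be area on the unit disc, $\lambda(x,t)=\pi t$ and $\omega(t)=t^{1/4}$. Then $m(B)\approx R_B^{5/4}$ for $R_B\le1$. For $u=v=|z|^{-1/2}$ we have $\int_Bu^{3/2}\,d\mu\lesssim m(B)$. So Theorem~\ref{thm:B} applies with $p=q=2$ and $Y_1=Y_2=L^3$, although $u(B)v(B)/\mu(B)^2$ is unbounded.
\end{remark}

\begin{remark}
The logarithmic threshold in \eqref{eq:Bp} cannot be lowered for any $q\le p$. Let $Y_1$ be the Orlicz space of $t^{p'}\log^{p'-1}(e+t)$, and let $Y_2=L^\infty$. In $[0,1)$ put $I_l=[0,2^{l-N})$ for $0\le l\le N$. For $n\le N$, let $\cF_n$ be generated by $I_N,\dots,I_{N-n}$, and let $a_n=\chi_{I_{N-n}}$. For $n>N$, let $\cF_n=\cF_N$ and $a_n=0$.

Take $u=\chi_{I_0}$. Let $v=2^{l(q-1)}/l$ on $I_l\setminus I_{l-1}$, and $v=0$ on $I_0$. Both bump products are $\lesssim(2^ll)^{-1/r}$ on the atom $I_l$ for $l\ge1$, and they vanish on the other atoms. Hence
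\[
 \mathbf A_u+\mathbf A_v\lesssim(2^{-N}\log N)^{1/r},\qquad
 \nm{T_au}_{L^q(v)}\gtrsim(2^{-N}\log N)^{1/q},\qquad
 \nm1_{L^p(u)}=2^{-N/p}.
\]
So the strong type estimate of Theorem~\ref{thm:A} fails by a factor $(\log N)^{1/p}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACM} T.~C. Anderson, D. Cruz-Uribe and K. Moen, Logarithmic bump conditions for Calder\'on--Zygmund operators on spaces of homogeneous type, arXiv:1308.2026.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{C} M. Christ, A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral, \emph{Colloq. Math.} 60/61 (1990).

\bibitem{CP} J.~M. Conde-Alonso and J. Parcet, Nondoubling Calder\'on--Zygmund theory: a dyadic approach, arXiv:1604.03711.

\bibitem{CRV} D. Cruz-Uribe, A. Reznikov and A. Volberg, Logarithmic bump conditions and the two-weight boundedness of Calder\'on--Zygmund operators, \emph{Adv. Math.} 255 (2014).

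\bibitem{GL} F. Gon\c{c}alves and E. Lorist, Sharp mixed $A_p$--$A_\infty$ estimates for sparse operators on filtered and nonhomogeneous measure spaces, arXiv:2609.20531.

\bibitem{HHL} T.~S. H\"anninen, T.~P. Hyt\"onen and K. Li, Two-weight $L^p$--$L^q$ bounds for positive dyadic operators: unified approach to $p\le q$ and $p>q$, \emph{Potential Anal.} 45 (2016).

\bibitem{HLYY} T. Hyt\"onen, S. Liu, Da. Yang and Do. Yang, Boundedness of Calder\'on--Zygmund operators on non-homogeneous metric measure spaces, \emph{Canad. J. Math.} 64 (2012).

\bibitem{K} S. Kakaroumpas, Two-weight estimates for sparse square functions and the separated bump conjecture, arXiv:1908.02867.

\bibitem{La16} M.~T. Lacey, On the separated bumps conjecture for Calder\'on--Zygmund operators, arXiv:1310.3507.

\bibitem{La17} M.~T. Lacey, An elementary proof of the $A_2$ bound, \emph{Israel J. Math.} 217 (2017).

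\bibitem{LSU} M.~T. Lacey, E.~T. Sawyer and I. Uriarte-Tuero, Two weight inequalities for discrete positive operators, arXiv:0911.3437.

\bibitem{L13} A.~K. Lerner, On an estimate of Calder\'on--Zygmund operators by dyadic positive operators, \emph{J. Anal. Math.} 121 (2013).

\bibitem{L16} A.~K. Lerner, On pointwise estimates involving sparse operators, arXiv:1512.07247.

\bibitem{L20} A.~K. Lerner, On separated bump conditions for Calder\'on--Zygmund operators, arXiv:2008.05866.

\bibitem{LL} L. Liu and T. Luque, A $B_p$ condition for the strong maximal function, \emph{Trans. Amer. Math. Soc.} 366 (2014).

\bibitem{NRTV} F. Nazarov, A. Reznikov, S. Treil and A. Volberg, A Bellman function proof of the $L^2$ bump conjecture, \emph{J. Anal. Math.} 121 (2013).

\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces, \emph{Internat. Math. Res. Notices} (1998), no.~9.

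\bibitem{P94} C. P\'erez, Two weighted inequalities for potential and fractional type maximal operators, \emph{Indiana Univ. Math. J.} 43 (1994).

\bibitem{P95} C. P\'erez, On sufficient conditions for the boundedness of the Hardy--Littlewood maximal operator between weighted $L^p$-spaces with different weights, \emph{Proc. London Math. Soc.} 71 (1995).

\bibitem{Q} \emph{Sharp logarithmic thresholds in two-weight quotient estimates}, preprint, arXiv:2612.24322.

\bibitem{TV} S. Treil and A. Volberg, Entropy conditions in two weight inequalities for singular integral operators, \emph{Adv. Math.} 301 (2016).

\bibitem{VZ} A. Volberg and P. Zorin-Kranich, Sparse domination on non-homogeneous spaces with an application to $A_p$ weights, arXiv:1606.03340.

\bibitem{Z} Y. Zhou, The separated Orlicz bump theorem in $L^2$, arXiv:2610.35949.

\end{thebibliography}

\end{document}
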